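\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Capacity of Private Information Retrieval, Without Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Private information retrieval (PIR) lets a user download one of $K$ messages, replicated at $N$ databases, so that no single database learns which one. Sun and Jafar proved that its capacity is $(1+1/N+\cdots+1/N^{K-1})^{-1}$, both for zero error and for vanishing error. We give a short proof of this theorem that uses only elementary probability. The capacity is the fraction of nodes that are leaves in a complete $N$-ary tree with $K$ levels. For the converse, we place a retrieval at each node of this tree and guess the bits downloaded at the leaves. Estimating in two ways the chance that every node then decodes correctly gives the bound, without entropy, Fano's inequality or source coding. Achievability uses the known code of Tian, Sun and Chen.
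\end{abstract}

\section{Introduction}
Private information retrieval was introduced by Chor, Goldreich, Kushilevitz and Sudan \cite{CGKS}, and is now studied in both computer science and information theory. A user sends one query to each of $N$ databases that hold the same $K$ messages. The answers must reveal the desired message, while each query on its own must say nothing about which message that is. For messages of $L$ bits and an expected download of $D$ bits, the rate is $L/D$. Shah, Rashmi and Ramchandran \cite{SRR} achieved the rate $1-1/N$, and Sun and Jafar \cite{SJ} found the best possible rate, the capacity.

The achievability half of their proof has since become very short, through the code of Tian, Sun and Chen \cite{TSC} (see also \cite{STL}). The converse has kept its original mechanism, which is a recursion between conditional entropies or mutual informations. The most compact version we know is that of Tian \cite[Lemma 1]{Tian}, written for zero error. Blackburn, Etzion and Paterson \cite{BEP} avoid entropy with a pigeonhole argument. It gives a worst-case download of at least $NL/(N-1)$ for zero-error schemes with $K>\lceil L/(N-1)\rceil$, but does not give the capacity for fixed $K$. Our contribution is an elementary proof of the full converse.

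To illustrate the idea, take $N=K=2$ and a scheme that never errs and always downloads $D$ bits. Let $(X,Y)$ be the answers in a retrieval of the second message $W_2$. By privacy, each of them also occurs in a retrieval of $W_1$, so we have three decodings,
\[
(X,Y')\to W_1,\qquad (X',Y)\to W_1,\qquad (X,Y)\to W_2 .
\]
Now guess $X,Y',X',Y$ by tossing $2D$ coins. With probability $2^{-2D}$ all guesses are true, and then all three decoders are right. On the other hand, the first two decoders see separate coins, and each is right with probability $2^{-L}$ on average. Conditioning on their success does not involve $W_2$, so the third decoder can do no better. This suggests $2D\ge 3L$, and $2/3$ is indeed the capacity. Section \ref{sec:con} makes the argument rigorous for all $N$ and $K$.

Two ingredients of the converse have earlier sources. An $N$-ary tree of decoding sets is used by Sun and Jafar in their converse for locally decodable codes \cite{LDC}, where symbols have equal size, decoding is exact, and an entropy inequality is applied at each node. Replacing communicated bits by a random guess is a standard device in lower bounds. What appears to be new is to draw the tree at random and make a single guess at its leaves, which replaces all of the entropy inequalities.

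Sections \ref{sec:model} and \ref{sec:main} give the model and the theorem. Achievability is proved in Section \ref{sec:ach} and the converse in Section \ref{sec:con}. Section \ref{sec:disc} compares the argument with the earlier ones, and Section \ref{sec:conc} concludes.

{\it Notation: We write $[N]=\{1,\ldots,N\}$, and $\Z_N$ for the integers modulo $N$. Equality in distribution is denoted by $\sim$. Logarithms are to base $2$.}

\section{Problem Statement}\label{sec:model}
We use the model of \cite{SJ}. The messages $W_1,\ldots,W_K$ are independent and uniform on $\{0,1\}^L$. To retrieve $W_k$, the user draws queries $Q^{[k]}=(Q_1^{[k]},\ldots,Q_N^{[k]})$ independently of the messages. Database $n$ returns a binary string $A_n^{[k]}$ determined by $Q_n^{[k]}$ and the messages. The user must be able to tell where an answer ends, so the \emph{possible answers} of a database to a given query, as the messages vary, form a prefix-free set. This includes the usual case in which the query fixes the length of the answer, possibly at zero.

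A decoder computes an estimate of $W_k$ from $k$, the queries and the answers. We extend it arbitrarily to inputs that never occur. The error probability $P_e$ is the largest over $k$ of the probability that the estimate is wrong.\footnote{Averaging over $k$ instead changes $P_e$ by a factor of at most $K$. A randomized decoder does no better than the one that outputs the most likely message.}

Privacy requires that the joint distribution of $(Q_n^{[k]},A_n^{[k]},W_1,\ldots,W_K)$ be the same for all $k$. Since the query is independent of the messages, and together they determine the answer, this is equivalent to
\begin{equation}\label{privacy}
\mbox{[Privacy]}\qquad Q_n^{[1]}\sim Q_n^{[2]}\sim\cdots\sim Q_n^{[K]}\qquad\mbox{for all } n\in[N].
\end{equation}

Let $D$ be the expected total length of the $N$ answers, which by privacy does not depend on $k$. The rate of the scheme is $L/D$. The zero-error capacity $C_o$ is the supremum of the rates of schemes with $P_e=0$. The $\epsilon$-error capacity $C_\epsilon$ is the supremum of those $R$ for which some sequence of schemes, all of rate at least $R$, has $L\to\infty$ and $P_e\to0$. Running a zero-error scheme independently on many blocks gives such a sequence, so $C_o\le C_\epsilon$.

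\section{Main Result: Capacity of Private Information Retrieval}\label{sec:main}
\begin{theorem}[Sun and Jafar \cite{SJ}]\label{thm}
For all $N\ge1$ and $K\ge 1$,
\[
C_o=C_\epsilon=C,\qquad\mbox{where}\quad C=\left(1+\frac1N+\cdots+\frac1{N^{K-1}}\right)^{-1}.
\]
\end{theorem}
Two observations guide the proof.
\begin{enumerate}
\item Since $C_o\le C_\epsilon$, it is enough to show that $C_o\ge C$ and $C_\epsilon\le C$.
\item The complete $N$-ary tree with $K$ levels has $M=1+N+\cdots+N^{K-1}$ nodes, of which $N^{K-1}$ are leaves. Thus $C=N^{K-1}/M$.
\end{enumerate}

\section{Theorem \ref{thm}: Achievability}\label{sec:ach}
This section is not new. It presents the code of \cite{TSC}, in the cyclically shifted form used in \cite{QZTL}. For $N=1$, downloading everything has rate $1/K=C$, so let $N\ge2$.

\subsection{Description of the Scheme}
Take $L=N-1$, write $W_j=(w_j(1),\ldots,w_j(N-1))$, and set $w_j(0)=0$. A query is a vector $x\in\Z_N^K$. Its answer is the bit
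\[
f(x)=w_1(x_1)\oplus\cdots\oplus w_K(x_K),
\]
except that nothing is sent for $x=0$, since the user knows that $f(0)=0$. To retrieve $W_k$, the user draws $U$ uniformly from $\Z_N^K$ and sends $U+ne_k$ to database $n$, where $e_k$ is the $k$-th unit vector.

\subsection{Proof of Correctness, Privacy and Rate}
The user learns $f(U+ne_k)=w_k(U_k+n)\oplus z$ for every $n\in[N]$, where the bit $z$ does not depend on $n$. The index $U_k+n$ runs through $\Z_N$. Index $0$ reveals $z$, and the other indices then reveal $W_k$. Each query is uniform on $\Z_N^K$ whatever $k$ is, so the scheme is private and $D=N(1-N^{-K})$. The rate is $(1-1/N)/(1-N^{-K})=C$. Hence $C_o\ge C$. \qed

\section{Theorem \ref{thm}: Converse}\label{sec:con}
Fix an arbitrary scheme. We describe one random experiment and prove two lemmas about it.

\paragraph{The tree.}
Take the complete $N$-ary tree with its leaves at level $1$ and its root at level $K$. Each node of level $k$ will carry a retrieval of $W_k$, and all nodes use the same messages. Independently of the messages, draw the queries of the root from the distribution of $Q^{[K]}$, and continue downwards by the following rule.
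\begin{quote}
If a node of level $k\ge2$ has queries $(q_1,\ldots,q_N)$, draw the queries of its $n$-th child from the distribution of $Q^{[k-1]}$ conditioned on $Q_n^{[k-1]}=q_n$.
\end{quote}
If the parent's queries are distributed as $Q^{[k]}$, then $q_n\sim Q_n^{[k-1]}$ by (\ref{privacy}). So the rule is well defined, and the child's queries are distributed as $Q^{[k-1]}$. Every node is therefore an ordinary run of the scheme. Let $S$ be the total number of bits downloaded at the leaves, and let $G$ be the event that all $M$ runs decode correctly. By linearity of expectation and the union bound,
\begin{equation}\label{tree}
\E S=N^{K-1}D,\qquad \Pr(G)\ge 1-MP_e .
\end{equation}

\paragraph{The guess.}
Now guess every answer at every leaf, independently, by tossing a fair coin until the tosses spell a possible answer to the query. (If they never do, use a fixed possible answer.) Since no possible answer is a prefix of another, one of length $\ell$ is guessed with probability at least $2^{-\ell}$. Pass the guesses upwards: each inner node copies its guess for database $n$ from its $n$-th child.

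Call a node of level $k$ \emph{lucky} if its decoder outputs $W_k$ when given the guesses in place of the answers. For each node $v$ let
\[
\rho_v=\Pr\nolimits_{\rm coins}\big(v\mbox{ is lucky}\ \big|\ \mbox{all descendants of } v\mbox{ are lucky}\big).
\]
For a leaf there is no condition, and we put $\rho_v=0$ if the condition has probability zero. The probability is over the coins alone, so $\rho_v$, like $S$ and $G$, is determined by the queries and the messages.

\begin{lemma}\label{lem:product}
On the event $G$ we have $\prod_v\rho_v\ge 2^{-S}$.
\end{lemma}
\begin{proof}
Fix the queries and the messages. Let $p_v$ be the probability that $v$ and all its descendants are lucky. The subtrees of different children use separate coins, so $p_v=\rho_v\prod_{u\text{ child of }v}p_u$. Hence $\prod_v\rho_v=p_{\rm root}$, the probability that every node is lucky.

With probability at least $2^{-S}$, all guesses at the leaves are the true answers. Then so are all guesses in the tree, because a node and its $n$-th child send the same query to database $n$. On $G$, this makes every node lucky.
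\end{proof}

\begin{lemma}\label{lem:mean}
For every node $v$ we have $\E\rho_v\le 2^{-L}$.
\end{lemma}
\begin{proof}
Let $v$ have level $k$. Fix all queries and $W_1,\ldots,W_{k-1}$, which leaves $W_k$ uniform. The guesses, and the event that all descendants of $v$ are lucky, now depend on the coins only. If this event has probability zero, then $\rho_v=0$. Otherwise, conditioned on it, the decoder's output at $v$ has a distribution $\pi$ that does not depend on $W_k$. Then $\rho_v=\pi(W_k)$, whose mean is $2^{-L}\sum_w\pi(w)=2^{-L}$.
\end{proof}

\subsection*{Proof of Converse of Theorem \ref{thm}}
On $G$, the inequality $x\ge\log x$ and Lemma \ref{lem:product} give
\[
S+\sum_v 2^L\rho_v\ \ge\ S+\sum_v\log\big(2^L\rho_v\big)\ \ge\ ML .
\]
Off $G$, the left side is nonnegative. Taking expectations, and using (\ref{tree}) and Lemma \ref{lem:mean},
\[
N^{K-1}D+M\ \ge\ ML\,(1-MP_e).
\]
Divide by $ML$ and recall that $C=N^{K-1}/M$. Every scheme of rate $L/D\ge R>0$ thus satisfies
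\begin{equation}\label{final}
\frac CR\ \ge\ 1-MP_e-\frac1L .
\end{equation}
The number $M$ depends only on $N$ and $K$, so letting $L\to\infty$ and $P_e\to0$ gives $R\le C$. Hence $C_\epsilon\le C$, and the theorem follows. \qed

\section{Discussion}\label{sec:disc}
The remarks below are not needed for the proof.

\subsubsection*{Comparison with the Entropy Converse}
The converse of \cite{SJ} passes from the download to an entropy by the source coding bound, and from the error probability to an entropy by Fano's inequality. Its recursion, also in the compact form of \cite{Tian}, then uses the chain rule, monotonicity and subadditivity of conditional entropy. It also needs a conditional independence argument to remove the other databases' queries before privacy can be applied.

None of these tools is used above. Section \ref{sec:con} needs only the product rule for probabilities, the union bound, linearity of expectation and $x\ge\log x$. The geometric series is simply the number of nodes, and decoding errors enter once, through the event $G$. The entropy recursion also takes few lines once its tools are granted, so the saving lies mainly in what has to be developed first. There is one cost. The error term in (\ref{final}) is $MP_e$, where Fano's inequality gives $P_e$. This makes no difference to the capacity.

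\subsubsection*{Why the Bounds Meet}
Build the tree for the scheme of Section \ref{sec:ach}. A retrieval of $W_k$ queries the $N$ points of a line of $\Z_N^K$ in direction $e_k$. The root is a line in direction $e_K$, its children are the lines in direction $e_{K-1}$ through its points, and so on. The leaves therefore query each point of $\Z_N^K$ exactly once, and only the origin costs nothing. So $S=N^K-1=ML$, and the leaves supply exactly $L$ bits for each node of the tree.

\subsubsection*{Other Measures of Download}
Some authors measure the download by the conditional entropy of the answers given the queries, rather than by their length. The same converse applies. At each leaf, guess the tuple of answers by sampling it from its distribution given the queries. Let $2^{-S}$ be the probability that all these guesses are true. Then $\E S=N^{K-1}D$ by the definition of conditional entropy, and the rest of Section \ref{sec:con} is unchanged.

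\section{Conclusion}\label{sec:conc}
Privacy allows $M=1+N+\cdots+N^{K-1}$ retrievals to be arranged so that $N^{K-1}$ of them supply all the answers. A random guess shows that these answers must still pay about $L$ bits for each of the $M$ decodings, although only $K$ distinct messages are decoded. The ratio $N^{K-1}/M$ is the capacity of PIR. It would be interesting to find equally elementary converses for colluding or coded databases.

\end{document}
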